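\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{paragr}[thm]{}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}

\title[Unstable descent for blow-ups]{Unstable descent for blow-ups\\
and rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morel and Voevodsky asked whether the square of a blow-up with smooth centre
is cocartesian in the unstable motivic homotopy category. We show that the
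answer is negative. For a smooth projective variety of dimension at least two
in characteristic zero, all such squares are cocartesian if and only if the
variety is rationally connected, and the blow-up of any one point decides.
\end{abstract}

\maketitle

\section*{Introduction}

F.~Morel and V.~Voevodsky proved that the square attached to the blow-up of a
smooth scheme along a smooth centre becomes homotopy cocartesian in the
$\A^1$-homotopy category after one simplicial suspension. They left open
whether it is so without the suspension
\cite[\S3, Proposition 2.29 and Remark 2.30]{MV}. The same suspension appears
in Voevodsky's comparison of the unstable Nisnevich and cdh categories
\cite[Theorem 4.2]{V}.

We show that the answer is negative over every field, and that the question is
governed by rational curves. Let $X$ be a smooth projective variety of
dimension at least two in characteristic zero. If $X$ is rationally connected,
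the square is cocartesian for \emph{every} smooth centre. Otherwise, it fails
to be cocartesian for \emph{every} closed point (Theorem~\ref{main}). The first
assertion holds over any perfect field for separably rationally connected
varieties (Theorem~\ref{positive}). For surfaces, the whole dichotomy holds in
any characteristic. It also follows that the suspension in Voevodsky's
comparison theorem cannot be removed (Corollary~\ref{cdh}).

The positive result rests on a local statement: over a henselian local scheme,
a section of a motivic space descends along the blow-up as soon as it is
constant at the generic point. Its proof adapts the presentation argument of
O.~Gabber for Gersten's conjecture; see \cite{CTHK}. Rational connectedness
enters through the deformation of combs, in the form used by J.~Koll\'ar
\cite{K04}. For the negative result, we build $\A^1$-invariant sheaves of sets
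which have the exceptional divisor itself as a section. The closest earlier
work is that of C.~Balwe, A.~Hogadi and A.~Sawant \cite{BHS,BS}, who showed
that the sheaf $\pi_0^{\A^1}$ is not a birational invariant and studied
homotopies on blow-ups of ruled surfaces. In positive characteristic and
dimension at least three, we obtain a sufficient condition and a necessary
condition, but not an equivalence.

Throughout, smooth schemes are separated and of finite type over a field $k$.
A \emph{centre} is a smooth closed subscheme, everywhere of codimension at
least two. (Components of smaller codimension contribute nothing to the
question.)

\section{Descent of generically constant sections}

\begin{paragr}\label{def}
A \emph{motivic space} is an $\A^1$-invariant Nisnevich sheaf of spaces on the
category of smooth $k$-schemes. We write $\HH(k)$ for the $\infty$-category of
motivic spaces. Fibres and fibre products of spaces are taken in the
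homotopical sense. An $\A^1$-invariant Nisnevich sheaf of sets is a motivic
space.

Let $Z$ be a centre in a smooth scheme $X$. Let $\pi:X'\to X$ be the blow-up
along $Z$, with exceptional divisor $E$. We say that $(X,Z)$ \emph{satisfies
descent} if the square
$$\xymatrix{
E\ar[r]\ar[d]&X'\ar[d]^\pi\\
Z\ar[r]&X}$$
is cocartesian in $\HH(k)$. For a motivic space $\F$ and an \'etale $X$-scheme
$V$, put
$$\tF(V)=\F(X'\times_XV)\times_{\F(E\times_XV)}\F(Z\times_XV)\,.$$
This is a Nisnevich sheaf in $V$. There is a canonical map $\F(V)\to\tF(V)$,
which is an equivalence if $V$ lies over $X-Z$. The pair $(X,Z)$ satisfies
descent if and only if $\F(X)\to\tF(X)$ is an equivalence for every $\F$.

Descent is preserved by extension of the ground field, since the inverse image
functor preserves colimits and acts on smooth schemes by base change.
\end{paragr}

\begin{paragr}\label{excision}
In the rest of this section, $k$ is perfect and $\F$ is a motivic space. We
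extend $\F$ and $\tF$, by filtered colimits, to cofiltered limits of smooth
schemes with affine transition maps. These include the spectra of all field
extensions of $k$. Homotopy invariance persists, and so does excision in the
following form.

Let $W$ be such a limit, assumed noetherian, and let $D\subset W$ be a closed
subscheme. Call $V\to W$ a \emph{neighbourhood} of $D$ if it is a cofiltered
limit, with affine transition maps, of \'etale morphisms which are isomorphisms
over $D$. Then
$$\F(W)\simeq\F(V)\times_{\F(V-D)}\F(W-D)\,.$$
The same formula holds for $\tF$, relative to a centre in $W$, because blow-ups
commute with flat base change.

If $D$ is a henselian local scheme, the henselization of $W$ at the closed
point of $D$ is a neighbourhood of $D$. Indeed, in any \'etale neighbourhood of
that point, the inverse image of $D$ is the disjoint union of a copy of $D$ and
of a closed subset which can be removed.
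\end{paragr}

\begin{lemma}\label{linear}
Let $L=\A^c\times S$, with centre the zero section. Then the maps
$\F(S)\to\F(L)\to\tF(L)$ are equivalences.
\end{lemma}

\begin{proof}
The blow-up $L'$ is a line bundle with zero section $E$. Hence
$\F(L')\to\F(E)$ is an equivalence, and so is the projection
$\tF(L)\to\F(S)$. The lemma follows by homotopy invariance.
\end{proof}

\begin{paragr}\label{local}
Let $z$ be a point of $Z$, not necessarily closed, with residue field $\kappa$.
Put $R=\OO^h_{X,z}$ and $T=\Spec R$, and let $S\subset T$ be the inverse image
of $Z$. Since $\kappa$ is separably generated over $k$, Hensel's lemma gives a
section $\kappa\to R$ of the residue map which is a morphism of $k$-algebras.
We fix one.

Choose a regular system of parameters $x_1,\dots,x_n$ such that $S$ is defined
by $x_1,\dots,x_c$; here $c\geq2$. Then $R$ is the henselization
$\kappa\{x_1,\dots,x_n\}$ of the polynomial ring at the origin, and
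$S=\Spec\kappa\{x_{c+1},\dots,x_n\}$. We get a $\kappa$-morphism
$$T\longrightarrow L=\A^c\times S\,,$$
which is a neighbourhood of the zero section.

Let $a\in\F(\kappa)$. We also write $a$ for its inverse image on any of the
$\kappa$-schemes below, and for the image of the latter in $\tF$. The notation
$\sigma\simeq a$ means that $\sigma$ and $a$ lie in the same connected
component.
\end{paragr}

\begin{lemma}\label{fibre}
Let $\sigma\in\tF(T)$ satisfy $\sigma|_{T-S}\simeq a$. Then the fibre of
$\F(T)\to\tF(T)$ over $\sigma$ is contractible.
\end{lemma}

\begin{proof}
View $\F(T)\to\tF(T)$ as a map of spaces over $\F(T-S)$. It suffices to show
that it induces an equivalence on the fibres over $a$. By excision, the map on
these fibres is identified with the map induced by $\F(L)\to\tF(L)$ on the
fibres over $a\in\F(L-S)$. This is an equivalence by Lemma~\ref{linear}.
\end{proof}

\begin{prop}\label{generic}
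Let $\sigma\in\tF(T)$. If $\sigma\simeq a$ over the generic point of $T$, then
$\sigma\simeq a$ in $\tF(T)$.
\end{prop}

\begin{proof}
By continuity, $\sigma\simeq a$ on $T-D$, where $D$ is defined by a nonzero
element $f$ of the ideal of $S$. Replace $x_i$ by $x_i-x_1^{N_i}$ for $i\geq2$,
with suitable integers $N_i\geq1$. This does not change the ideal
$(x_1,\dots,x_c)$, and allows us to assume that $f\notin(x_2,\dots,x_n)$; see
\cite[VII, \S3, no.~7, Lemma 3]{Bou}.

Put $B=\Spec\kappa\{x_2,\dots,x_n\}$, so that $T$ is the henselization of
$\A^1\times B$ at the origin. The element $f$ comes from an \'etale
neighbourhood of the origin, in which its zero scheme is quasi-finite over $B$
at the marked point. As $B$ is henselian, it follows that $D$ is finite over
$B$. The closed fibre of $D\to B$ is $\Spec\kappa[x_1]/(x_1^e)$ for some $e$.
By Nakayama's lemma, $D\to\A^1\times B$ is therefore a closed immersion. By
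\ref{excision}, $T\to\A^1\times B$ is a neighbourhood of $D$.

We regard $S$ as a closed subscheme of $B$, and take $0\times S$ as centre in
$\A^1\times B$. By excision, we can glue $\sigma$ to the section $a$ on the
complement of $D$. This gives
$$\sigma_1\in\tF(\A^1\times B)\,,\qquad \sigma_1|_T\simeq\sigma\,,\qquad
\sigma_1|_{(\A^1\times B)-D}\simeq a\,.$$
The function $x_1-1$ is invertible on the local scheme $D$, so $D$ does not
meet $1\times B$. The open subscheme $\A^1\times(B-S)$ does not meet the
centre, so $\tF$ agrees there with $\F$. Restricting to $1\times(B-S)$ and
using homotopy invariance, we obtain
$$\sigma_1|_{\A^1\times(B-S)}\simeq a\,.$$

Next, $B\to\A^{c-1}\times S$ is a neighbourhood of the zero section. Hence
$$\A^1\times B\longrightarrow L=\A^1\times\A^{c-1}\times S$$
is a neighbourhood of the axis $\A^1\times0\times S$. We glue a second time.
We obtain $\sigma_2\in\tF(L)$ which restricts to $\sigma_1$ on $\A^1\times B$,
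and to $a$ on the complement of the axis.

By Lemma~\ref{linear}, $\sigma_2$ is the inverse image of some $b\in\F(S)$.
The section $(0,1,0,\dots,0)$ of $L\to S$ avoids the axis, so $b\simeq a$.
Thus $\sigma_2\simeq a$, and restriction to $T$ gives $\sigma\simeq a$.
\end{proof}

\begin{paragr}\label{twopoints}
Let $K$ be an extension of $k$. Two points of $X(K)$ are \emph{chain connected}
if they are equivalent for the equivalence relation generated by
$h(0)\sim h(1)$, where $h$ runs over the $k$-morphisms $\A^1_K\to X$.

In the situation of \ref{local}, let $K_z$ be the fraction field of $R$. The
set $X(K_z)$ has two distinguished elements. The \emph{tautological point} is
$\Spec K_z\to T\to X$. The \emph{constant point} is
$\Spec K_z\to\Spec\kappa\to X$.
\end{paragr}

\begin{thm}\label{criterion}
Let $k$ be perfect, and let $Z$ be a centre in a smooth $k$-scheme $X$. Suppose
that, for every $z\in Z$, the tautological point and the constant point of
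$X(K_z)$ are chain connected. Then $(X,Z)$ satisfies descent.
\end{thm}

\begin{proof}
Fix $\F$ and $\sigma\in\tF(X)$. For an extension $K$ of $k$ and $x\in X(K)$,
define $\sigma(x)\in\pi_0\F(K)$ as follows. If $x$ lies in $Z$, use the
component of $\sigma$ in $\F(Z)$. Otherwise, use its component in $\F(X')$ and
the unique lift of $x$. The two components agree on $E$, so in both cases
$\sigma(x)$ may be computed at any lift of $x$ to $X'(K)$.

A morphism $h:\A^1_K\to X$ either factors through $Z$, or pulls back the ideal
of $Z$ to an invertible ideal and hence lifts to $X'$. In either case
$\sigma(h(0))=\sigma(h(1))$.

Let $z\in Z$, and let $a\in\F(\kappa)$ represent $\sigma(z)$. By the hypothesis
and what precedes, $\sigma\simeq a$ over the generic point of $T$.
Proposition~\ref{generic} then gives $\sigma|_T\simeq a$.

Let $\mathcal K$ be the fibre of $\F\to\tF$ over $\sigma$. It is a sheaf on the
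small Nisnevich site of $X$, and its stalks over $X-Z$ are contractible. Its
stalks over $z\in Z$ are its values on the schemes $T\otimes_\kappa\kappa'$,
with $\kappa'/\kappa$ finite separable. These are contractible by
Lemma~\ref{fibre}, applied to $T\otimes_\kappa\kappa'$. Equivalences of
Nisnevich sheaves on $X$ are detected on stalks, since $X$ is noetherian of
finite dimension \cite[\S3, Proposition 1.16]{MV}. Hence $\mathcal K(X)$ is
contractible. All fibres of $\F(X)\to\tF(X)$ are therefore contractible.
\end{proof}

\section{Rationally connected varieties}

\begin{paragr}\label{src}
We call a smooth projective variety \emph{(separably) rationally connected} if
it is so over an algebraic closure of the ground field. The two notions agree
in characteristic zero. Over an algebraically closed field, every point of a
smooth projective separably rationally connected variety $X$ lies on a
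\emph{very free} curve, that is, a morphism $f:\PP^1\to X$ with $f^*T_X$ ample
\cite[IV.3.9]{K96}.

When $R$ is a discrete valuation ring, the next proposition is a form of
Koll\'ar's theorem on the specialization of $R$-equivalence \cite{K04}. We need
it for $R$ of any dimension. Koll\'ar's argument gives this, and we write it
out.
\end{paragr}

\begin{prop}\label{comb}
Let $X$ be a smooth projective separably rationally connected variety over a
field $\kappa$. Let $R$ be a henselian local domain containing $\kappa$, with
residue field $\kappa$ and fraction field $K$. Let $u\in X(R)$ have reduction
$x\in X(\kappa)$. Then there is a morphism $\PP^1_K\to X$ sending $0$ to $x$
and $\infty$ to $u$.
\end{prop}

\begin{proof}
Let $M$ be the $\kappa$-scheme of very free curves $f$ with $f(0)=x$. It is
smooth and nonempty. The morphism $M\to T_xX$, $f\mapsto f'(0)$, is smooth,
because $H^1(f^*T_X(-2))=0$. Closed points with separable residue field are
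dense in $M$. We may thus choose finitely many of them, $f_1,\dots,f_r$, such
that the vectors $f_j'(0)$ and their conjugates span $T_xX$ over $\bar\kappa$.
Let $f_0$ be the constant map with value $x$.

Put $X_1=X\times\PP^1$ and $x_1=(x,0)$. Choose distinct closed points
$c_0,\dots,c_r$ of $\PP^1_\kappa-\{0,\infty\}$ such that $\kappa(c_j)$ is
separable over $\kappa$ and contains the field of definition of $f_j$. In
$W=X_1\times\PP^1$, let $C=\{x_1\}\times\PP^1$, and let
$T_j\subset X_1\times\{c_j\}$ be the graph of $f_j$. The union
$$C^*=C\cup T_0\cup\dots\cup T_r$$
is a nodal curve defined over $\kappa$. Let $N$ be its normal bundle in $W$.
Let $p,q\in C$ be the points over $0$ and $\infty$.

We claim that $H^1(C^*,N(-p-q))=0$. To see this we work over $\bar\kappa$, and
call \emph{teeth} the components of $C^*$ other than $C$. The restriction of
$N$ to a component consists of the rational sections of the normal bundle of
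that component which are regular away from the nodes and have, at each node, at
most a simple pole in the direction of the other branch
\cite[Lemma 2.6]{GHS}.

On a tooth $T$, the graph of $f$, the bundle $N|_T$ contains the globally
generated bundle $f^*T_X\oplus\OO$ with finite colength. So $H^1(N|_T(-1))=0$.
The normal bundle of $C$ is $T_{x_1}X_1\otimes\OO_C$, and the directions of the
teeth are the vectors $(f'(0),1)$. By our choices, these span $T_{x_1}X_1$.
Extracting a basis, we see that $N|_C$ contains $\OO(1)^{\dim X_1}$ with finite
colength. So $H^1(N|_C(-2))=0$. The claim now follows from the exact sequence
$$0\to\bigoplus_TN|_T(-1)\to N(-p-q)\to N|_C(-2)\to0\,.$$

In particular $H^1(C^*,N)=0$. The Hilbert scheme of $W$ is therefore smooth at
the rational point $h=[C^*]$. Let $H$ be a smooth open neighbourhood of $h$,
let $\mathcal C\to H$ be the universal curve, and let
$\rho:\mathcal C\to\PP^1\times H$ be the projection to the last factor of $W$.
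The morphism $\rho$ is proper, its source is flat over $H$, and its fibre at
$h$ is an isomorphism away from the $c_j$. After shrinking $H$, it is thus an
isomorphism over an open neighbourhood of $\{0,\infty\}\times H$.

Evaluating $\rho^{-1}$ at $0$ and $\infty$ defines a morphism
$H\to X_1\times X_1$. Its differential at $h$ is the restriction map
$H^0(N)\to N_p\oplus N_q$, which is surjective by the claim. So this morphism
is smooth at $h$. Since $R$ is henselian, the $R$-point $((x,0),(u,0))$ lifts
to $H(R)$. Over $K$, the inverse of $\rho$ gives a rational map from $\PP^1_K$
to $X$, defined at $0$ and $\infty$, with values $x$ and $u$. It extends to a
morphism because $X$ is projective.
\end{proof}

\begin{thm}\label{positive}
Let $X$ be a smooth projective separably rationally connected variety over a
perfect field. Then $(X,Z)$ satisfies descent for every centre $Z$.
\end{thm}

\begin{proof}
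Let $z\in Z$, and keep the notation of \ref{local}. Apply
Proposition~\ref{comb} to $X\otimes_k\kappa$ and to the $R$-point defined by
$T\to X$. It shows that the two points of \ref{twopoints} are chain connected.
Theorem~\ref{criterion} applies.
\end{proof}

\begin{rem}
Such a variety need not be $\A^1$-connected. For instance, the unirational
threefolds of Artin and Mumford \cite{ArM} have a nonzero Brauer group, and so
are not $\A^1$-connected; see \cite{AM}.
\end{rem}

\section{Sheaves of vertical divisors}

\begin{paragr}\label{toy}
We start with the simplest case, over an arbitrary field. For $U$ smooth and
connected, let $\V_0(U)$ be the set of pairs $(u,D)$ such that
$u\in\OO(U)^\times$, $D$ is a divisor supported in $\{u=1\}$, and $D=0$ if
$u=1$. For $\alpha:U'\to U$, with $U'$ smooth and connected, put
$$\alpha^*(u,D)=\begin{cases}(\alpha^*u,\alpha^*D)&\text{if }\alpha^*u\neq1,\\
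(1,0)&\text{if }\alpha^*u=1.\end{cases}$$
In the first case $\alpha(U')$ is not contained in the support of $D$, so the
Cartier divisor $\alpha^*D$ is defined. Extending by products over connected
components, we get a presheaf $\V_0$.

It is a Nisnevich sheaf, because units and Cartier divisors glue along \'etale
covers, and a unit $u\neq1$ remains different from $1$ on every nonempty
\'etale $U$-scheme. It is $\A^1$-invariant. Indeed, a unit on $U\times\A^1$
comes from a unit $u$ on $U$, and if $u\neq1$, every divisor supported in
$\{u=1\}\times\A^1$ comes from $U$.
\end{paragr}

\begin{prop}\label{example}
Over any field, the pair formed by $X=\Gm\times\A^1$ and the point $Z=(1,0)$
does not satisfy descent.
\end{prop}

\begin{proof}
Let $t$ be the coordinate of $\Gm$. The sections $(\pi^*t,E)\in\V_0(X')$ and
$(1,0)\in\V_0(Z)$ agree on $E$. A section on $X$ inducing them would have the
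form $(t,m\cdot\{t=1\})$. The divisor of its inverse image on $X'$ is $m(E+F)$,
where $F$ is the strict transform of $\{t=1\}$. This is never equal to $E$.
\end{proof}

\begin{cor}\label{cdh}
For every field $k$, the comparison functor from $\HH(k)$ to the unstable
motivic category of cdh sheaves on $k$-schemes of finite type is not
conservative. The same holds for the pointed categories.
\end{cor}

\begin{proof}
This functor preserves colimits, and blow-up squares are cocartesian in its
target. It therefore inverts the map $X'\amalg_EZ\to X$, which is not an
equivalence for the pair of Proposition~\ref{example}. This map is pointed
by $Z$.
\end{proof}

\begin{paragr}\label{bir}
Until the end of the proof of Theorem~\ref{negative}, $k$ is algebraically
closed. A variety $Y$ is \emph{separably uniruled} if there is a dominant,
generically \'etale rational map $W\times\PP^1\dashrightarrow Y$. We fix an
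integral projective variety $Y$ which is not separably uniruled.

By a theorem of Asok and Morel \cite[Theorem 6.1.7]{AM}, there is an
$\A^1$-invariant Nisnevich sheaf of sets $\B$, with a morphism $Y\to\B$, having
the following properties. The sheaf $\B$ takes dense open immersions to
bijections. For $U$ smooth and connected, the induced map $Y(k(U))\to\B(U)$
identifies $\B(U)$ with the set of rational maps $f:U\dashrightarrow Y$ modulo
chain connectedness over $k(U)$.

We write $[f]$ for the class of $f$, and $\Gamma_f\subset U\times Y$ for the
closure of its graph. We call $f$ \emph{general} if it is dominant and
generically smooth. A class is \emph{general} if it has a general
representative.
\end{paragr}

\begin{lemma}\label{rigid}
A general class has only one representative.
\end{lemma}

\begin{proof}
Put $K=k(U)$. It suffices to show that a morphism $\varphi:\PP^1_K\to Y_K$ with
$\varphi(0)$ general is constant. Suppose it is not. By L\"uroth's theorem, the
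normalization of its image is isomorphic to $\PP^1_K$. We may thus assume that
$\varphi$ is birational onto its image.

After shrinking $U$, it extends to $\Phi:U\times\PP^1\to Y$. The differential
of $\Phi$ is surjective at a general point of $U\times0$, hence on a dense open
set. It is also nonzero in the direction of $\PP^1$ on a dense open set. Choose
a closed point $(u,t)$, over the smooth locus of $Y$, at which both properties
hold. There is then a smooth locally closed subvariety $W\subset U$ through
$u$, of dimension $\dim Y-1$, such that $W\times\PP^1\to Y$ is \'etale at
$(u,t)$. This contradicts the choice of $Y$.
\end{proof}

\begin{lemma}\label{special}
Let $\alpha:U'\to U$ be a morphism of smooth connected schemes, and let
$f:U\dashrightarrow Y$ be a rational map. Then $\alpha^*[f]$ has a
representative $f'$ such that:
\begin{itemize}
\item[(a)] $\alpha\times1_Y$ maps $\Gamma_{f'}$ into $\Gamma_f$;
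\item[(b)] if $f'$ is general, so is $f$.
\end{itemize}
\end{lemma}

\begin{proof}
If $f$ is defined at the image of the generic point of $U'$, take
$f'=f\alpha$. Then (a) is clear, and (b) follows from the chain rule. This
applies when $\alpha$ is dominant. As $Y$ is projective, it also applies when
$\alpha$ is the inclusion of a smooth divisor.

The assertion is stable under composition of morphisms, and is not affected by
shrinking $U'$. In general, factor $\alpha$ as its graph $U'\to U'\times U$
followed by the projection. After shrinking, the first morphism is a composite
of inclusions of smooth divisors and of an open immersion.
\end{proof}

\begin{paragr}\label{defV}
Let $f:U\dashrightarrow Y$ be general. A divisor $D$ on $U$ is
\emph{$f$-vertical} if no point of $\Gamma_f$ lies both over the support of $D$
and over the generic point of $Y$.

For $U$ smooth and connected, let $\V(U)$ be the set of pairs $(\xi,D)$, with
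$\xi\in\B(U)$ and $D$ a divisor on $U$, subject to the following condition. If
$\xi$ is general, $D$ is vertical for its unique representative. Otherwise
$D=0$. For $\alpha:U'\to U$ as above, put
$$\alpha^*(\xi,D)=\begin{cases}(\alpha^*\xi,\alpha^*D)&\text{if $\alpha^*\xi$
is general},\\ (\alpha^*\xi,0)&\text{otherwise}.\end{cases}$$
We extend $\V$ to all smooth schemes by products over connected components.
\end{paragr}

\begin{prop}\label{sheaf}
These formulas define an $\A^1$-invariant Nisnevich sheaf of sets $\V$.
Moreover, if $(\xi,D)\in\V(U)$ and $\alpha(U')$ is contained in the support of
$D$, then $\alpha^*\xi$ is not general.
\end{prop}

\begin{proof}
Suppose that $\alpha^*\xi$ is general. By Lemmas \ref{rigid} and
\ref{special}, $\xi$ is general, and the representatives $f$ of $\xi$ and $f'$
of $\alpha^*\xi$ satisfy $(\alpha\times1_Y)(\Gamma_{f'})\subset\Gamma_f$. So a
point of $\Gamma_{f'}$ over the generic point of $Y$ never lies over the
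support of $D$. Applied to the generic point of $\Gamma_{f'}$, this shows that
$\alpha(U')$ is not contained in the support of $D$, which is the last
assertion. Hence $\alpha^*D$ is defined. Applied to the other points, it shows
that $\alpha^*D$ is $f'$-vertical.

Let $\beta:U''\to U'$ be a second morphism. If $\beta^*\alpha^*\xi$ is general,
so is $\alpha^*\xi$, and the divisor of both $\beta^*\alpha^*(\xi,D)$ and
$(\alpha\beta)^*(\xi,D)$ is $\beta^*\alpha^*D$. Otherwise both divisors are
zero. Thus $\V$ is a presheaf.

As $\B$ is a sheaf, it remains to check the sheaf property on the fibre of
$\V\to\B$ over each $\xi\in\B(U)$, on the small Nisnevich site of $U$. Let
$V\to U$ be \'etale, with $V$ connected and nonempty. Then $\xi|_V$ is general
if and only if $\xi$ is. In that case the closure of the graph of its
representative is $\Gamma_f\times_UV$. The fibre is therefore either zero, or
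the subsheaf of the sheaf of Cartier divisors defined by the local condition of
being vertical.

Finally, let $\mathrm{pr}:U\times\A^1\to U$ be the projection. The map
$\mathrm{pr}^*$ is injective on $\V$, because $\mathrm{pr}$ has a section. An
element of $\V(U\times\A^1)$ has the form $(\mathrm{pr}^*\xi,D)$, and we may
assume that $\xi=[f]$ is general. We have
$\Gamma_{f\circ\mathrm{pr}}=\Gamma_f\times\A^1$, and $f$ is dominant. So no
component of $D$ dominates $U$. Hence $D=\mathrm{pr}^*D_0$ for a divisor $D_0$
on $U$, and $D_0$ is $f$-vertical.
\end{proof}

\begin{thm}\label{negative}
Let $X$ be a smooth connected scheme over an algebraically closed field. Let
$X^0\subset X$ be a nonempty open subscheme, and let $g:X^0\to Y^0$ be a
proper, dominant, generically smooth morphism to a variety which is not
separably uniruled. If $Z$ is a nonempty centre in $X$ disjoint from $X^0$,
then $(X,Z)$ does not satisfy descent.
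\end{thm}

\begin{proof}
We may assume that $Y^0$ is affine, and take for $Y$ a projective closure of
it. Put $\xi=[g]\in\B(X)$. The class $\pi^*\xi=[g\pi]$ is general.

View $X^0$ as an open subscheme of $X'$. Since $g$ is proper, its graph is
closed in $X'\times Y^0$. So every point of $\Gamma_{g\pi}$ over $Y^0$ lies
over $X^0$. As $E$ does not meet $X^0$, it is $g\pi$-vertical. We get a section
$$(\pi^*\xi,E)\in\V(X')\,.$$
By the last assertion of Proposition~\ref{sheaf}, its restriction to $E$ is
$(\xi|_E,0)$. This is also the inverse image of $(\xi|_Z,0)\in\V(Z)$.

If $(X,Z)$ satisfied descent, these two sections would come from $\V(X)$. There
would then be a divisor $D$ on $X$ with $\pi^*D=E$. Such a divisor vanishes on
$X-Z$, hence is zero because $Z$ has codimension at least two. This is absurd,
since $E$ is not empty.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a smooth, projective, geometrically connected variety of dimension
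at least two over a perfect field $k$. Assume that $k$ has characteristic zero,
or that $X$ is a surface. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $X$ is separably rationally connected;
\item[(b)] for every smooth centre $Z\subset X$, the blow-up square is
cocartesian in $\HH(k)$;
\item[(c)] for some closed point of $X$, the blow-up square is cocartesian in
$\HH(k)$.
\end{itemize}
\end{thm}

\begin{proof}
Condition (a) implies (b) by Theorem~\ref{positive}, and (b) implies (c).
Suppose that (c) holds and (a) fails. By \ref{def}, we may pass to an algebraic
closure of $k$. We then have a finite nonempty centre $Z$ such that $(X,Z)$
satisfies descent.

It suffices to find a morphism $g:X^0\to Y^0$ which is proper, dominant and
generically smooth, with $X^0$ open in $X$, and with $Y^0$ of positive
dimension and not separably uniruled. Indeed, after removing from $Y^0$ the
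finite set $g(Z\cap X^0)$, Theorem~\ref{negative} gives a contradiction.

In characteristic zero, take the maximal rationally connected fibration of
Campana and Koll\'ar--Miyaoka--Mori \cite[IV.5]{K96}. It is a proper morphism
defined on a dense open subset of $X$. Its target has positive dimension
because $X$ is not rationally connected. The target is not uniruled, by the
theorem of Graber, Harris and Starr \cite[Corollary 1.4]{GHS}.

Now let $X$ be a surface. It is not rational, since (a) fails. By Enriques'
theorem, which holds in every characteristic \cite{Bad}, either $X$ has a
nonzero plurigenus, or it is birational to $C\times\PP^1$ for a smooth
projective curve $C$ of positive genus. In the first case, $X$ is not separably
uniruled \cite[IV.1.11]{K96}, and we take $g=1_X$. In the second case, the
projection to $C$ is a generically smooth morphism $X\to C$, which we take
for $g$.
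\end{proof}

\end{document}
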